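# Genzmer's theorems on dicritical foliations, by counting zeros on $\mathbb P^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genzmer proved that three conditions on a formal plane foliation are equivalent: being of second kind, an equality of multiplicities, and the exactness of a sequence of sheaves. We obtain the equivalence from one formula for one divisor, proved by counting zeros and poles on each exceptional line. The proof uses no induction on blow-ups, no multiplicity or index formula, and no normal forms. We also prove his rigidity theorem, under a weaker hypothesis, from the fact that a nonzero holomorphic vector field on $\mathbb P^1$ has at most two zeros.

## 1. Statements

Let $\mathcal F$ be the formal foliation defined by $\omega=a\,dx+b\,dy$, with $a,b\in\mathbb C[[x,y]]$ coprime. Write $\nu_0$ for the order at the origin, and put $\nu_0(\mathcal F)=\min(\nu_0(a),\nu_0(b))$.

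Fix a reduction of singularities $E:(M,D)\to(\mathbb C^2,0)$, not necessarily minimal [S, MM]. This is a composition of $N\ge1$ point blow-ups such that:

- **(R1)** Every singular point of $E^*\mathcal F$ is reduced. In particular, its linear part has a nonzero eigenvalue.
- **(R2)** The *dicritical* (non-invariant) components of $D$ are pairwise disjoint, and $E^*\mathcal F$ is regular and transverse to them at all their points.

Let $C_1,\dots,C_N\cong\mathbb P^1$ be the components of $D$, with $C_1$ coming from the first blow-up. A *corner* is a point where two components meet. The *valence* $\operatorname{val}(C_i)$ is the number of corners on $C_i$.

The only local fact we need about foliations is classical [CCD]. Through a regular point passes exactly one formal invariant branch, and it is smooth. Through a reduced singular point pass exactly two, and they are smooth and transverse.

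A *saddle-node* is a reduced singular point with a zero eigenvalue. Its *weak* branch is the one tangent to the kernel of the linear part. The foliation $\mathcal F$ is *of second kind* if no saddle-node of $E^*\mathcal F$ has its weak branch in $D$.

A *separatrix* is a formal invariant branch of $\mathcal F$. It is *isolated* if its strict transform meets an invariant component of $D$. Let $f,g\in\mathbb C[[x,y]]$ be reduced and coprime, with all their branches separatrices. Let $Z$ and $P$ be the strict transforms of $\{f=0\}$ and $\{g=0\}$. Then $F=f/g$ is a *balanced equation* if $\{f=0\}$ contains every isolated separatrix and
$$
(Z-P)\cdot C_i=2-\operatorname{val}(C_i)\qquad\text{for every dicritical }C_i. \tag{1}
$$
Genzmer also asks that no dicritical component meet both $Z$ and $P$. We do not need this.

All sheaves are sheaves on $D$. Functions, coordinates, forms and vector fields are transversally formal: their coefficients lie in the completion $\mathcal O$ of $\mathcal O_M$ along $D$. Their restrictions to a component of $D$ are holomorphic. Let

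- $\mathcal X$ be the sheaf of vector fields tangent to $S=D\cup Z$;
- $\mathcal X_{\mathcal F}\subset\mathcal X$ be the subsheaf of those tangent to $E^*\mathcal F$;
- $\mathcal I_P=\mathcal O(-P)$ be the ideal of $P$;
- $\eta=E^*(\omega/F)$.

**Theorem 1** (Genzmer [G]). *For a balanced equation $F$, the following are equivalent.*

*(i) $\mathcal F$ is of second kind.*

*(ii) $\nu_0(F)=\nu_0(\mathcal F)+1$.*

*(iii) The sequence $0\to\mathcal X_{\mathcal F}\to\mathcal X\xrightarrow{\ \eta\ }\mathcal I_P\to0$ is exact.*

(If $\mathcal F$ is already reduced and no blow-up is made, all three conditions hold by the table in §3.)

The second theorem of [G] concerns isoholonomic deformations, that is, Mattei's equisingular unfoldings [M]. It says that, for a generic dicritical foliation, some deformation of the resolution space carries no isoholonomic deformation. The generic class treated in [G] consists of the foliations that are regular after one blow-up and have at least four points of tangency with the exceptional line. We prove the following more general statement.

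**Theorem 2.** *Suppose that some dicritical component has valence at least $4$. Then there is an analytic, topologically trivial deformation of $(M,D)$ that carries no isoholonomic deformation of $\mathcal F$.*

*The hypothesis holds whenever the initial part of $\omega$ is $R(x,y)(x\,dy-y\,dx)$, where $R$ has at least four distinct linear factors. In particular it holds for Genzmer's generic class.*

## 2. Previous proofs and what is new

The non-dicritical case of Theorem 1 is due to Mattei and Salem [MS]. It extends the multiplicity theorem of Camacho, Lins Neto and Sad [CLS]. Genzmer's proof of the general case has three stages.

1. Hertling's multiplicity formula [H] is applied to the three foliations $\omega$, $df$ and $dg$. Comparing the results gives (i)$\Leftrightarrow$(ii).
2. An induction on the blow-ups, with four cases, compares the orders of $E^*\omega$ and $E^*F$ along each component. It reapplies the first stage at every centre.
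3. Exactness is checked in five local situations, in adapted coordinates taken from [MS].

The numerical part has since been developed by Genzmer and Mol [GM], by Fernández-Pérez and Saravia-Molina [FS], and, with proximity matrices, in [FFMR] and [FFM]. The last two papers take Genzmer's multiplicity result as an input and then argue by induction on the blow-ups. I know of no earlier proof of the whole of Theorem 1 that is simpler than the original one.

For rigidity, [G] uses Theorem 1, a Mayer–Vietoris induction that computes $H^1(D,\mathcal I_P)$, and Klughertz's topological normal forms.

**What is new.** We replace all three stages by one computation. The image of $\eta$ is always $\mathcal O(-\Delta-P)$ for a divisor $\Delta=\sum n_iC_i$, and we show that
$$
n_i=\sum_j m_{ij}\tau_j,\qquad m_{ij}\ge1,\quad \tau_j\ge0.
$$
Condition (i) says that every $\tau_j$ vanishes, (ii) that $n_1$ vanishes, and (iii) that every $n_i$ vanishes. The numerical results that were inputs to the earlier proof become consequences.

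Our proof of Theorem 2 uses neither Theorem 1 nor cohomology. It exhibits the deformation, and it allows arbitrary reductions and foliations that are not of second kind. In §5 we also recover Genzmer's computation of the obstruction space from one exact sequence.

The tools are classical. The two counts in Step 2 below are logarithmic versions of the usual computation of the degree of the normal bundle of a foliation on a curve [B, Ch. 2]. Step 3 is the standard use of transverse discs to recover an exceptional divisor from its intersection numbers. For foliations regular after one blow-up, the tangency points up to Möbius transformations are a known analytic invariant; see [CG]. The idea that rigidity reflects invariants shared by the leaf space and the ambient space is suggested in [G].

## 3. Proof of Theorem 1

### Step 1. The divisor $\Delta$

By (R2) and the local fact recalled in §1, the curve $S$ has normal crossings. It contains both invariant branches at every singular point, because $Z$ contains the strict transforms of all isolated separatrices.

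For $p\in D$, take a local generator $\omega_p$ of $E^*\mathcal F$. Let $s_p$ be a reduced equation of the union of the *invariant* branches of $S$ at $p$, with $s_p=1$ if there are none. Put
$$\theta_p=\omega_p/s_p .$$
These forms differ by units on overlaps.

Choose coordinates $(u,v)$ at $p$ in which the branches of $S$ are axes. The axis $\{u=0\}$ is invariant exactly when $u$ divides the coefficient of $dv$ in $\omega_p$, and symmetrically for $\{v=0\}$. So, up to a unit, $\theta_p$ is as follows.

| | point $p$ | $s_p$ | $\theta_p$ |
|---|---|---|---|
| (a) | singular | $uv$ | $\alpha\,\dfrac{du}{u}+\beta\,\dfrac{dv}{v}$ |
| (b) | regular, leaf contained in $S$ | $u$ | $\dfrac{du}{u}+\beta\,dv$ |
| (c) | regular, leaf not contained in $S$ | $1$ | $du+\beta\,dv$ |

Here $\alpha,\beta\in\mathcal O_p$. In (b) and (c), a dicritical component through $p$ is taken to be $\{v=0\}$. In (c) there is such a component, and it is all of $S$ near $p$.

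In (a) the eigenvalues are $\beta(0)$ and $-\alpha(0)$, which are not both zero. So in every case $\theta_p$ takes values in $\mathcal O_p$ on $\mathcal X_p$, and one of its values is a unit: use $u\partial_u$ or $v\partial_v$ in (a), $u\partial_u$ in (b), and $\partial_u$ in (c). Hence
$$\theta_p(\mathcal X_p)=\mathcal O_p .$$

Write $\eta=k_p\theta_p$. Since $a$ and $b$ are coprime, $E^*\omega=e_p\omega_p$ for a function $e_p$ whose divisor is supported on $D$. In $k_p=e_ps_p/E^*F$ the equation of $Z$ cancels. The $k_p$ therefore define a divisor $\Delta+P$, where $\Delta=\sum n_iC_i$ with $n_i\in\mathbb Z$, and
$$
\eta(\mathcal X)=\mathcal O(-\Delta-P). \tag{2}
$$

We can now translate the three conditions.

**Condition (iii) says that all $n_i=0$.** This follows from (2), since the kernel of $\eta$ on $\mathcal X$ is $\mathcal X_{\mathcal F}$ by definition.

**Condition (ii) says that $n_1=0$.** At a general point of $C_1$, use the coordinates $(x,t)$ with $y=tx$. There $\mathcal X$ is generated by $x\partial_x$ and $\partial_t$, which $\eta$ sends to $x(a+tb)/F$ and $xb/F$. So $\eta(\mathcal X)$ is generated by $xa/F$ and $xb/F$. Taking orders along $C_1$ gives
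$$n_1=1+\nu_0(\mathcal F)-\nu_0(F).$$

**Condition (i) says that all $\tau_j=0$,** where the integers $\tau_j\ge0$ are defined as follows. If $C_j$ is dicritical, put $\tau_j=0$. If $C_j$ is invariant, write it locally as $\{u=0\}$. The residue of $\theta_p$ along $C_j$ is $\alpha(0,v)$ in case (a) and $1$ in case (b). It is not identically zero, since $u$ does not divide $\omega_p$. Let $\tau_j$ be the total number of zeros of these residues on $C_j$, with multiplicity. A zero occurs exactly at a singular point with $\alpha(0)=0$, that is, at a saddle-node whose weak branch is $C_j$.

### Step 2. For every $j$, $\ \Delta\cdot C_j=-\tau_j$

The forms $\theta_p=\eta/k_p$ have the same transition functions as the $1/k_p$. They thus define a logarithmic $1$-form with values in the line bundle $L=\mathcal O(-\Delta-P)$. The degree of $L$ on $C_j$ is $-(\Delta+P)\cdot C_j$.

*If $C_j$ is invariant, take the residue along $C_j$.* This is a holomorphic section of $L|_{C_j}$ with $\tau_j$ zeros. Since $P$ does not meet $C_j$, we get $-\Delta\cdot C_j=\tau_j$.

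*If $C_j$ is dicritical, restrict the form to $C_j$.* This gives a meromorphic section of $\Omega^1_{C_j}\otimes L|_{C_j}$, equal to $du/u$ in case (b) and to $du$ in case (c). It has no zeros. Its poles are simple and lie exactly at the corners and at the points of $Z$. Since $\deg\Omega^1_{\mathbb P^1}=-2$,
$$-2-(\Delta+P)\cdot C_j=-\operatorname{val}(C_j)-Z\cdot C_j .$$
By the balance condition (1), this says $\Delta\cdot C_j=0$.

### Step 3. Conclusion

Fix $i$. Take a small holomorphic disc $\Gamma_i$ transverse to $C_i$ at a point that is not a corner. Its image under $E$ is a germ of curve, with reduced equation $h_i$. Then
$$\operatorname{div}(E^*h_i)=\Gamma_i+\sum_j m_{ij}C_j,$$
and every $m_{ij}\ge1$ because $h_i(0)=0$.

A principal divisor has degree zero on each compact curve, so its intersection number with $\Delta$ is zero. Since $\Delta\cdot\Gamma_i=n_i$, Step 2 gives
$$
n_i=\sum_j m_{ij}\,\tau_j. \tag{3}
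$$
The $m_{ij}$ are positive and the $\tau_j$ are nonnegative. Therefore
$$\text{all }\tau_j=0\iff n_1=0\iff\text{all }n_i=0 .$$
By Step 1 these are (i), (ii) and (iii). $\qquad\blacksquare$

**Remark.** For any $\mathcal F$, formula (3) gives $\Delta\ge0$. So $\eta$ always maps $\mathcal X$ into $\mathcal I_P$, and its cokernel is $\mathcal O(-P)|_\Delta$.

For $i=1$ one can take $h_1$ to be a general linear form. Then (3) is Genzmer's formula expressing $\nu_0(\mathcal F)+1-\nu_0(F)$ as the tangency excess, in the form stated in [GM, FFM].

By construction, $n_i$ equals $\operatorname{ord}_{C_i}E^*\omega-\operatorname{ord}_{C_i}E^*F$, plus $1$ if $C_i$ is invariant. So (3) also contains the comparison of orders that [G] proves by induction.

## 4. Proof of Theorem 2

Let $(\mathcal M,\mathcal D)\to(\mathbb C,0)$ be a deformation of $(M,D)$, with parameter $s$. An isoholonomic deformation carried by it is a codimension-one foliation $\mathcal G$ of the total space, transversally formal along $\mathcal D$, which extends $E^*\mathcal F$ and is locally trivial. Local triviality means that, near each point of $D$, the triple $(\mathcal M,\mathcal D,\mathcal G)$ is the product of $(M,D,E^*\mathcal F)$ with the parameter disc. We use only two properties of $\mathcal G$:

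- **(U1)** Its local defining $1$-forms restrict on $\{s=0\}$ to local generators of $E^*\mathcal F$.
- **(U2)** The components of $\mathcal D$ that deform invariant components of $D$ are $\mathcal G$-invariant.

**The deformation.** Let $C$ be a dicritical component of valence at least $4$. Let $M'$ be the stage of the blow-up process at which $C$ is created. In $M'$ the curve $C$ has at most two corners. So some point $q\in C$ that is not a corner of $M'$ is blown up later.

Choose holomorphic coordinates $(t,w)$ on $M'$ centred at $q$, with $C=\{w=0\}$. Take the chart small enough to meet no other component and no other centre. Define $M_s$ by performing the blow-ups over $q$ in the translated coordinates $(t-s,w)$, and leaving all other blow-ups unchanged. This is an analytic family $\mathcal M$ of compositions of blow-ups of $(\mathbb C^2,0)$, with $M_0=M$.

The family is topologically trivial. Indeed, let $\rho$ be a smooth function with compact support in the chart, equal to $1$ near $q$. For small $s$, the map $(t,w)\mapsto(t+s\rho(t,w),w)$ extends by the identity to a diffeomorphism of $M'$. It preserves the divisor and is holomorphic near every centre. Hence it lifts to a diffeomorphism $(M,D)\to(M_s,D_s)$ that depends smoothly on $s$.

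The component $\mathcal C$ of $\mathcal D$ that deforms $C$ projects isomorphically onto $C\times(\mathbb C,0)\subset M'\times(\mathbb C,0)$. On $\mathcal C$, one corner moves along $t=s$. The other corners, of which there are at least three, stay fixed.

**The obstruction.** Suppose that $\mathcal G$ exists. Restrict its local defining forms to $\mathcal C$. If $z$ is a local coordinate on $C$, we obtain holomorphic forms $\lambda\,dz+\mu\,ds$. By (U1) and the transversality in (R2), $\lambda$ does not vanish on $\{s=0\}$.

The kernel of such a form is therefore spanned by a unique vector field $\partial_s+\xi_s$ with $\xi_s$ tangent to $C$. By uniqueness the local fields glue, so $\xi_0$ is a holomorphic vector field on $C\cong\mathbb P^1$.

By (R2) and (U2), the curve traced by each corner lies in a $\mathcal G$-invariant surface. It is thus an integral curve of $\partial_s+\xi_s$. So $\xi_0$ vanishes at three fixed corners and equals $\partial_t\neq0$ at $q$. This is impossible, since a nonzero holomorphic vector field on $\mathbb P^1$ has at most two zeros.

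**The generic case.** Suppose that the initial part of $\omega$ is $R(x,y)(x\,dy-y\,dx)$, with $R$ homogeneous of degree $r$. This is exactly the case in which $C_1$ is dicritical. After the first blow-up $y=tx$, the foliation is generated by $\omega/x^{r+2}$, which restricts to $R(1,t)\,dt$ on the exceptional line. The other chart is symmetric.

The zeros of $R$ in $\mathbb P^1$ are thus the points where the blown-up foliation is singular or tangent to that line. By (R2) each of them must be blown up, so each gives a corner of $C_1$ in $M$. Four distinct zeros give $\operatorname{val}(C_1)\ge4$. This covers Genzmer's class. For each $r\ge4$ it also covers every $R$ with nonzero discriminant. $\qquad\blacksquare$

## 5. The space of infinitesimal obstructions

For completeness we recover the remaining computation of [G]. It is not used above.

**Corollary 3.** *If $\mathcal F$ is of second kind, the cokernel of $H^1(D,\mathcal X_{\mathcal F})\to H^1(D,\mathcal X)$ is $H^1(D,\mathcal I_P)$. Its dimension is the delta invariant of the curve $\{g=0\}$, namely $\sum_c\nu_c(\nu_c-1)/2$, where $\nu_c$ is the multiplicity of the strict transform of that curve at the centre $c$ of a blow-up of $E$.*

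*Proof.* We use standard facts about a composition of point blow-ups: $H^0(D,\mathcal O)=\mathbb C[[x,y]]$, $H^1(D,\mathcal O)=0$, and $H^2$ vanishes for coherent sheaves (see [Ha, III.11 and V.3]). The first assertion follows from (iii) and the vanishing of $H^2$.

The branches of $P$ are smooth and disjoint. So $H^0(D,\mathcal O/\mathcal I_P)$ is the normalization $\widetilde A$ of $A=\mathbb C[[x,y]]/(g)$. The sequence $0\to\mathcal I_P\to\mathcal O\to\mathcal O/\mathcal I_P\to0$ then gives
$$H^1(D,\mathcal I_P)\cong\widetilde A/A .$$
The dimension of $\widetilde A/A$ is the delta invariant by definition. Its expression by multiplicities is classical [Ha, V.3]. $\qquad\blacksquare$
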